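\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PU}{\operatorname{PU}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\wdg}{{\textstyle\bigwedge}}
\newcommand{\tH}{\widehat{H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem \ref{t:E8}$'$}
\newtheorem*{thmB}{Theorem \ref{t:adams}$'$}
\newtheorem*{thmC}{Theorem \ref{t:exist}$'$}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

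\title[Equivariant fundamental classes and $E_8$]{Equivariant fundamental classes of compact Lie groups, and two counterexamples for $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when the top mod $\ell$ cohomology class of a compact connected Lie group has an equivariant extension for conjugation twisted by the $q$-th power Frobenius map. This is the existence problem for the fundamental class of Grodal and Lahtinen. For $E_8$ and $\ell=3$, the extension exists if and only if $q\equiv\pm1 \bmod 9$, so it can be obstructed for a simply connected group. The subgroup that carries the obstruction also shows that $H^*(BE_8;\FF_3)$ is not detected on elementary abelian subgroups, which disproves a conjecture of Adams for $E_8$. For odd $\ell$, we construct the extension for all groups under a congruence on $q$ that does not involve the rank.
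\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a compact connected Lie group, acting on itself by conjugation. A cohomology class of $G$ has an \emph{equivariant extension} if it lies in the image of $H^*_G(G)\to H^*(G)$. For integral classes of degree three, this asks whether a gerbe on $G$ can be made equivariant. For simply connected simple groups it always can, and Meinrenken \cite{Mei} gave a construction. For the other simple groups, Krepski \cite{Kre} found an obstruction and showed that it amounts to a divisibility condition determined by the integral lattice.

This paper concerns the top degree $d=\dim G$, with coefficients in $\FF_\ell$ for an odd prime $\ell$. For the conjugation action the top class always extends, since the identity element is a fixed point. The problem becomes substantial when conjugation is twisted by the Frobenius map for a prime power $q$ prime to $\ell$. The equivariant cohomology is then the cohomology of the finite Chevalley group $G(\FF_q)$, and the question is whether
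\begin{equation}\label{eq:top}
H^d(G(\FF_q);\FF_\ell)\longrightarrow H^d(G;\FF_\ell)
\end{equation}
is onto (see Section \ref{ss:frob}). When it is, one says that $G(\FF_q)$ has a \emph{fundamental class} at $\ell$.

The interest of this class comes from a question of Tezuka \cite{Tez}: do $H^*(G(\FF_q);\FF_\ell)$ and $H^*_G(G;\FF_\ell)$ agree when $q\equiv1\bmod\ell$? Neither side is known in general. Kameko \cite{Kam} obtained an additive isomorphism after replacing $q$ by a large power depending on $G$. Grodal and Lahtinen \cite{GL} showed, for semisimple $G$, that the first is a module over the second with its string topology product. They proved that this module is free of rank one exactly when a fundamental class exists. They also proved existence when $q-1$ is divisible by a high power of $\ell$ depending on $G$, and for all simply connected simple $G$ and all $q\equiv 1\bmod \ell$ outside eight pairs $(G,\ell)$. They knew of no case in which the class fails to exist, and they list $E_8(\FF_7)$ at $\ell=3$ among the cases left to decide \cite[Theorem D]{GL}.

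There are three main results. The first settles the case of $E_8$ at the prime $3$.

\begin{thmA}
Let $q$ be a prime power prime to $3$. Then $E_8(\FF_q)$ has a fundamental class at $3$ if and only if $q\equiv\pm1\bmod 9$.
\end{thmA}

In particular, $E_8(\FF_4)$ and $E_8(\FF_7)$ have no fundamental class. Unlike in degree three, simple connectivity does not remove the obstruction. The reason is that the obstruction can be tested on centralizers, and $E_8$ has the non-simply connected group $\SU(9)/\ZZ_3$ as a centralizer.

The second result concerns the untwisted theory. Adams conjectured that for odd $\ell$ and connected $G$, a class in $H^*(BG;\FF_\ell)$ vanishes if it vanishes on every elementary abelian $\ell$-subgroup (see \cite{VV}). Fan \cite{Fan} showed that this fails for the non-simply connected groups $\PU(\ell^2)$. Among simply connected groups, the outstanding case has been $E_8$ at $\ell=3$, where the Rothenberg--Steenrod spectral sequence does not collapse \cite{KM}. To our knowledge, the following is the first simply connected counterexample.

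\begin{thmB}
There is a non-zero class in $H^*(BE_8;\FF_3)$ whose restriction to every elementary abelian $3$-subgroup of $E_8$ is zero.
\end{thmB}

The third result constructs fundamental classes. As in \cite{Kre}, the condition is read off from the integral lattice.

\begin{thmC}
Let $\ell$ be odd, let $G$ be compact and connected, and let $e$ be the $\ell$-part of the exponent of $\pi_0Z(G)$. Put $m=\ell^2$, except that $m=27$ if $\ell=3$ and $G$ has a simple factor of type $E_6$. If $q\equiv1\bmod me$, then $G(\FF_q)$ has a fundamental class at $\ell$, and
\[
H^*(G(\FF_q);\FF_\ell)\cong H^*_G(G;\FF_\ell)
\]
as graded $H^*(BG;\FF_\ell)$-modules.
\end{thmC}

Thus for $\ell\geq5$ the single congruence $q\equiv1\bmod\ell^2$ serves for all groups with connected centre, of any rank. For the existence of a fundamental class, it cannot be weakened (Proposition \ref{p:sharp}). We do not treat $\ell=2$, and we do not decide whether $H^*(E_8(\FF_4);\FF_3)$ and $H^*_{E_8}(E_8;\FF_3)$ have the same Betti numbers.

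Several ingredients come from earlier work. The passage to centralizers combines the localization theorem \cite{Qui} with the regularity argument of Duflot \cite{Duf}, in the form due to Broto and Henn \cite{BH}. The obstruction for tori is modelled on work of Petrov \cite{Pet} on the de Rham complex and the Sen operator, where an $\ell$-th power operation obstructs equivariant formality. The undetected class is a product with a negative Tate cohomology class, of the kind studied by Benson and Carlson \cite{BC}.

Section \ref{s:prelim} fixes notation and states the results that we quote. Section \ref{s:sections} restates the extension problem in terms of chains and proves that it localizes. The obstruction for $E_8$ is computed in Section \ref{s:obs}, and Section \ref{s:adams} treats the conjecture of Adams. Section \ref{s:construct} contains the construction of fundamental classes.

\section{Preliminaries and notation}\label{s:prelim}

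Throughout, $\ell$ is an odd prime and $k=\FF_\ell$. Chains and cohomology have coefficients in $k$ unless others are shown.

\subsection{Lie theory and twisted conjugation}\label{ss:lie}

Let $G$ be a compact connected Lie group of dimension $d$, with maximal torus $T$, Weyl group $W$ and integral lattice $\Lambda=\pi_1(T)$. Put $V=\Lambda/\ell\Lambda$, so that $H_j(T)=\wdg^jV$ and $H^{2j}(BT)=S^jV^*$. We write $G(\FF_q)$ for the points of the split reductive group scheme over $\ZZ$ with the same root datum.

The Tits group \cite{Tit} is an extension of $W$ by a $2$-group. It lies in the normalizer of $T$ and consists of $\ZZ$-points. Let $P$ be a Sylow $\ell$-subgroup of it. Since $\ell$ is odd, $P$ maps isomorphically to a Sylow $\ell$-subgroup of $W$. Put $N=T\rtimes P\subset G$, and define a homomorphism
\[
\varphi:N\to N,\qquad \varphi(tp)=t^qp .
\]
Let $G_q$ denote the manifold $G$ with the $N$-action $n\cdot g=\varphi(n)gn^{-1}$. The torus is an invariant submanifold $T_q\subset G_q$, on which
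\begin{equation}\label{eq:Tq}
tp\cdot x=t^{q-1}\,p(x).
\end{equation}

\subsection{Finite Chevalley groups}\label{ss:frob}

Let $B$ be the $\ell$-completion of $BG$, and let $q$ be a prime power prime to $\ell$. By \cite[Theorem 1.4]{FM}, $B$ is also the $\ell$-completion of $BG(\overline{\FF}_q)$, so the Frobenius map induces a self-equivalence $\psi=\psi^q$ of $B$. Let $B^{h\psi}\to B$ be the fibration whose fibre over $x$ is the space of paths from $x$ to $\psi(x)$. This fibre is the $\ell$-completion of $G$. By \cite[Theorem 12.2]{Fri}, $B^{h\psi}$ is the $\ell$-completion of $BG(\FF_q)$; see also \cite[Section 1]{GL}. Restriction to the fibre is the map \eqref{eq:top}. If $\psi$ is replaced by the identity, one obtains the free loop space of $B$, whose cohomology is $H^*_G(G)$.

The comparison of \cite{FM} is natural for the subgroup scheme $T\rtimes P$, on which Frobenius acts as $\varphi$. Hence the map $\iota:BN\to B$ satisfies $\psi\circ\iota\simeq\iota\circ B\varphi$. It follows that the pullback of $B^{h\psi}$ to $BN$ is the fibrewise $\ell$-completion of the Borel construction $EN\times_NG_q$.

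\subsection{Facts from group cohomology}\label{ss:facts}

Let $E$ be an elementary abelian $\ell$-group. Then $H^*(BE)$ is a polynomial algebra tensored with an exterior algebra. Filtering by exterior degree shows that a homogeneous element that is not nilpotent is not a zero divisor.

For a finite group $A$, we write $\tH^*$ for Tate cohomology. The product $\tH^n(A;k)\otimes\tH^{-n-1}(A;k)\to\tH^{-1}(A;k)$ is a perfect pairing, under which restriction is dual to transfer \cite[Chapter VI]{Bro}.

Lannes' functor $T_E$ on unstable modules over the Steenrod algebra is exact. For a compact Lie group $\Gamma$ there is an isomorphism, natural in $\Gamma$,
\begin{equation}\label{eq:lannes}
T_EH^*(B\Gamma)\cong\prod_{\rho}H^*(BC_\Gamma(\rho)).
\end{equation}
Here $\rho$ runs over the conjugacy classes of homomorphisms $E\to\Gamma$, and $C_\Gamma(\rho)$ is the centralizer of the image \cite{Lan,HLS}.

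\section{Homology sections and equivariant extensions}\label{s:sections}

Let $K$ be a compact Lie group and $X$ a $K$-space. The chains $C_*(X)$ form a local system of complexes on $BK$, or equivalently a differential graded module over $C_*(K)$. Put
\[
\calH^i_K(X)=H^i(BK;C_*(X)),
\]
with $C_j$ in cohomological degree $-j$. This is a module over $H^*(BK)$, and it is covariant in $X$. The map to a point gives an augmentation $\epsilon:\calH^*_K(X)\to H^*(BK)$.

\begin{definition}
A \emph{homology section} of $X$ is a class $u\in\calH^0_K(X)$ with $\epsilon(u)=1$. The same definition applies to any fibration, using the chains on its fibres.
\end{definition}

Homology sections restrict to subgroups and push forward along equivariant maps. Suppose that $X$ is a closed connected $n$-manifold with a $K$-invariant orientation. Fibrewise Poincar\'e duality identifies $\calH^i_K(X)$ with $H^{n+i}_K(X)$, and $\epsilon$ with integration over $X$. So $X$ has a homology section exactly when the generator of $H^n(X)$ has an equivariant extension. For example, by the Gysin sequence, a circle on which $K$ acts through a character $\chi$ has one exactly when $c_1(\chi)=0$ in $H^2(BK)$.

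\begin{lemma}\label{l:reduce}
The group $G(\FF_q)$ has a fundamental class if and only if the $N$-space $G_q$ has a homology section. In that case $H^*(G(\FF_q))\cong H^*_G(G)$ as graded $H^*(BG)$-modules.
\end{lemma}

\begin{proof}
The space $B$ is simply connected, and the cohomology of the fibre of $B^{h\psi}\to B$ satisfies Poincar\'e duality. Hence a fundamental class exists if and only if this fibration has a homology section. Such a section pulls back to one for $G_q$.

Conversely, let $u$ be a homology section of $G_q$. The bundle $\pi:BN\to BG$ has closed orientable fibre $G/N$, whose Euler characteristic $|W|/|P|$ is prime to $\ell$. If $c$ is the Euler class of its vertical tangent bundle, then the fibre integral $\pi_!(cu)$ has augmentation $|W|/|P|$. After scaling, it is a homology section over $BG$. It comes from $B$, since $BG\to B$ is a mod $\ell$ equivalence of simply connected spaces.

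For the last statement (compare \cite[Theorem B]{GL}), concatenate loops with a homology section. This gives a map of local systems on $B$, from the chains on the loops at $x$ to the chains on the paths from $x$ to $\psi(x)$. On each fibre it is homotopic to concatenation with a single path, so it is a quasi-isomorphism. Now dualize and take cohomology over $B$.
\end{proof}

\begin{proposition}\label{p:local}
Let $K$ be a compact Lie group for which $\pi_0K$ is an $\ell$-group, and let $E\subset K$ be a central elementary abelian $\ell$-subgroup. If a closed smooth $K$-manifold $X$ has a homology section, then so does some $K$-invariant connected component of $X^E$.
\end{proposition}

\begin{proof}
Let $S$ be the multiplicative set of homogeneous even classes in $H^*(BK)$ whose restriction to $E$ is not nilpotent.

Let $K'$ be a closed subgroup not containing $E$. Choose a character of $K'E$ that is trivial on $K'$ but not on $E$, and an irreducible complex representation of $K$ containing it. The group $E$ acts on this representation by non-trivial scalars, and $K'$ fixes a non-zero vector. So its Euler class lies in $S$ and restricts to zero on $K'$. By duality, $\calH^*_K(K/K')$ is a module over $H^*(BK')$, and hence it vanishes when $S$ is inverted. Since $X$ is obtained from $X^E$ by attaching finitely many cells of such orbit types,
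\[
S^{-1}\calH^*_K(X^E)\cong S^{-1}\calH^*_K(X).
\]
Therefore $\epsilon(\calH^*_K(X^E))$ meets $S$.

Now $X^E$ is a disjoint union of orbits of components. If a component has stabilizer $K'\neq K$, the augmentation of its orbit factors through the transfer from $K'$. As $E$ is central and $\ell$ divides $[K:K']$, such a transfer restricts to zero on $E$. It follows that there are a $K$-invariant component $Y$ and an element $s\in S\cap\epsilon(\calH^*_K(Y))$.

Let $M=H^*(BK;\widetilde C_*(Y))$, formed with reduced chains, and let $\theta\in M^1$ be the image of $1\in H^0(BK)$ under the connecting map. Then $s\theta=0$, and we must show that $\theta=0$. Since $E$ acts trivially on $Y$, the multiplication $\mu:E\times K\to K$ induces a map
\[
\mu^*:M\to H^*(BE)\otimes M
\]
compatible with the module structures. It is injective, as one sees by restricting to $K$. Filter the target by the degree in $M$. On the associated graded, $\mu^*(s)$ acts as $s|_E\otimes1$, which is injective by Section \ref{ss:facts}. Thus $\mu^*(s)\mu^*(\theta)=0$ forces $\theta=0$.
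\end{proof}

\section{The obstruction to an equivariant extension for $E_8$}\label{s:obs}

We first find a necessary condition for a twisted torus to have a homology section. We then exhibit a centralizer in $E_8$ for which the condition fails.

\subsection{An obstruction for tori}\label{ss:tori}

Let $A\subset P$ be a subgroup. For $z\in T^A$, let $\xi_z\in H^1(A;V)$ be the image of $z$ under the connecting map $T^A\to H^1(A;\Lambda)$, reduced mod $\ell$. We form its powers in the ring $H^*(A;\wdg^*V)$.

\begin{proposition}\label{p:torus}
Suppose that $\ell$ divides $q-1$ exactly once, and that the $T\rtimes A$-space $T_q$ has a homology section. Then $\xi_z^{\ell}=0$ in $H^\ell(A;\wdg^\ell V)$ for every $z\in T^A$ with $z^\ell=1$.
\end{proposition}

\begin{proof}
Let $T_1$ denote $T$ with $T\rtimes A$ acting through $A$. The multiplication $T_1\times T_q\to T_q$ is equivariant. Multiplying by the homology section therefore gives an equivalence $C_*(T_1)\simeq C_*(T_q)$ of modules over $C_*(T)\rtimes A$. The algebra $C_*(T)$ acts on $C_*(T_1)$ through its augmentation. Hence the action map
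\[
C_*(T)\otimes C_*(T_q)\to C_*(T_q)
\]
equals $\epsilon\otimes\mathrm{id}$ in the derived category $D(kA)$. By \eqref{eq:Tq}, this map is induced by $(t,x)\mapsto t^{q-1}x$. Composing with the diagonal, we find that the power map $[q]:T\to T$ induces the identity of $C_*(T)$ in $D(kA)$.

It follows that $[q]-1=\ell\,\Theta$ for some endomorphism $\Theta$ of $C_*(T;\ZZ)$ in $D(\ZZ A)$. On the torsion-free group $H_j(T;\ZZ)$, it acts as $(q^j-1)/\ell$. This integer is congruent to $jc$ mod $\ell$, where $c=(q-1)/\ell$ is a unit mod $\ell$. So $\Theta$ acts on the spectral sequence
\[
E_2^{s,j}=H^s(A;\wdg^jV)\ \Longrightarrow\ \calH^{s-j}_A(T),\qquad d_r:E_r^{s,j}\to E_r^{s+r,\,j+r-1},
\]
by the scalar $jc$ on the $j$-th row. Consequently $d_r=0$ for $2\le r\le\ell$. In particular, no non-zero element of $E_2^{\ell,\ell}$ is ever a boundary.

The spectral sequence is multiplicative for the Pontryagin product. The fixed points $z$ and $1$ define a class $[z]-[1]\in\calH^0_A(T)$ with augmentation zero. To find its leading term, choose a path from $1$ to $z$ and compare it with its translates under $A$. This gives $\pm\xi_z\in E_2^{1,1}$. Hence $\pm\xi_z^\ell$ is a permanent cycle representing
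\[
([z]-[1])^\ell=[z^\ell]-[1]=0 .
\]
So $\xi_z^\ell$ is a boundary, and therefore it is zero.
\end{proof}

\subsection{A centralizer in $E_8$}\label{ss:cent}

From here to the end of Section \ref{s:adams}, let $\ell=3$, $G=E_8$ and $A=(\ZZ/3)^2$. Write
\[
H^*(A;k)=k[b_1,b_2]\otimes\wdg(a_1,a_2),\qquad |a_i|=1,\quad b_i=\beta a_i .
\]
Let $x_i$, for $i\in A$, be the standard basis of $\ZZ A$. Let $\eta=\sum_ix_i$, and let $\deg$ denote the sum of the coefficients. We use the $kA$-modules
\[
R=kA,\qquad I=\ker(\deg:R\to k),\qquad J=I/k\eta,
\]
of dimensions $9$, $8$ and $7$. Let $\xi\in H^1(A;I)$ be the class of the cocycle $i\mapsto x_i-x_0$, which is the class of the extension $0\to I\to R\to k\to0$.

By \cite{BdS}, $E_8$ contains $\SU(9)/\ZZ_3$ as the centralizer of an element $z$ of order $3$, represented by the scalar matrix $e^{2\pi\sqrt{-1}/9}$. Take $T$ to be the image of the diagonal matrices, and index the coordinates by $A$. Translation embeds $A$ in $S_9\subset W$, and we choose $P$ to contain $A$. Put
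\[
K=T\rtimes A\subset N .
\]
Regard the characters of $A$ as diagonal matrices. They form a subgroup $A^\vee\subset T$, and we put $E=\langle z\rangle\times A^\vee\cong(\ZZ/3)^3$.

\begin{lemma}\label{l:cent}
\begin{enumerate}
\item The centralizer of $E$ in $E_8$ is $K$.
\item There is a split surjection of $kA$-modules $r:V\to J$ such that $r(\xi_z)$ is, up to sign, the image of $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The centralizer lies in $\SU(9)/\ZZ_3$. A matrix represents an element of it exactly when it conjugates each $\chi\in A^\vee$ to a multiple of $\chi$ by a cube root of unity. This says that it permutes the common eigenspaces, which are the coordinate lines, by a translation. This proves (1).

The integral lattice of $\PU(9)$ is $\ZZ A/\ZZ\eta$, and that of $\SU(9)/\ZZ_3$ is the sublattice
\[
\Lambda=\{x\in\ZZ A:\deg x\equiv0\bmod3\}/\ZZ\eta .
\]
Reducing coefficients mod $3$ defines $r$. The inclusion of the coroot lattice $\ker(\deg)$ of $\SU(9)$ in $\Lambda$ gives a map $I\to V$. This map kills $\eta$, because the lift $\eta-9x_0$ equals $3(-3x_0)$ in $\Lambda$. The resulting map $J\to V$ is a section of $r$. Finally, $z$ is the exponential of $\frac19\eta-x_0$, so $\xi_z$ is represented by $i\mapsto x_0-x_i$.
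\end{proof}

\subsection{Computing the obstruction}

\begin{lemma}\label{l:cube}
The image of $\xi^3$ in $H^3(A;\wdg^3J)$ is not zero.
\end{lemma}

\begin{proof}
For a $kA$-module $X$, let $h^*(X)$ be $H^*(A;X)$ with all non-zero homogeneous elements of $k[b_1,b_2]$ inverted. Then $h^*$ vanishes on modules induced from proper subgroups. The ring $h^*(k)$ is an exterior algebra on $a_1,a_2$ over a graded field concentrated in even degrees. In particular $a_1a_2\neq0$, and $a_1a_2$ annihilates the odd part of $h^*(k)$.

For $j=1,2,3$, the module $\wdg^jR$ is a sum of modules induced from proper subgroups, since $A$ fixes no subset of $A$ of size $j$. Contraction with $\deg$ gives exact sequences
\[
0\to\wdg^jI\to\wdg^jR\to\wdg^{j-1}I\to0,
\]
whose connecting maps are multiplication by $\pm\xi$. Hence $h^*(\wdg^3I)$ is free over $h^*(k)$ on $\xi^3$, and so
\begin{equation}\label{eq:nonzero}
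a_1a_2\,\xi^3\neq0\quad\text{in }h^*(\wdg^3I).
\end{equation}

Next, let $A'\subset A$ have order $3$. The sums over the cosets of $A'$ span a submodule $k[A/A']$ of $I$ that contains $\eta$. For any $X$, the map $\eta\otimes1:X\to I\otimes X$ thus factors through an induced module, and is zero on $h^*$. Since $h^n(I\otimes X)\cong h^{n-1}(X)$, we obtain exact sequences of $h^*(k)$-modules
\[
0\to h^{*-1}(X)\to h^*(J\otimes X)\to h^{*+1}(X)\to0 .
\]
With $X=k$, this shows that $h^*(J)$ is free on generators of odd degree. With $X=J$, it shows that $h^*(J\otimes J)$ is free on generators of even degree. As $\wdg^2J$ is a direct summand of $J\otimes J$, the class $a_1a_2$ annihilates $h^3(\wdg^2J)$.

Finally, exterior multiplication by $\eta$ gives an exact sequence
\[
0\to\wdg^2J\to\wdg^3I\to\wdg^3J\to0 .
\]
If $\xi^3$ mapped to zero, it would come from $H^3(A;\wdg^2J)$. This would contradict \eqref{eq:nonzero}.
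\end{proof}

\begin{theorem}\label{t:E8}
Let $q$ be a prime power prime to $3$. Then $E_8(\FF_q)$ has a fundamental class at $3$ if and only if $q\equiv\pm1\bmod9$.
\end{theorem}

\begin{proof}
Suppose that $q\equiv4$ or $7\bmod 9$ and that a fundamental class exists. By Lemma \ref{l:reduce}, $G_q$ has a homology section, which we restrict to $K$. Since $\varphi$ fixes $E$, the group $E$ acts on $G_q$ by ordinary conjugation. By Lemma \ref{l:cent}(1), its fixed set is $K$. By Proposition \ref{p:local}, one of the components $Ta$, with $a\in A$, has a homology section.

Suppose that $a\ne0$. Then $a$ acts non-trivially on $J$, and hence on $V$. Choose a character $\chi$ of $T$ whose reduction mod $3$ is not fixed by $a$. The map $xa\mapsto\chi(x)$ is a $T$-equivariant map from $Ta$ to the circle with character $\chi^q(\chi\circ a)^{-1}$. The first Chern class of this character is not zero mod $3$, so the circle has no homology section. Hence $Ta$ has none.

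So the $K$-space $T_q$ has a homology section, and Proposition \ref{p:torus} gives $\xi_z^3=0$. Applying $\wdg^3r$ and using Lemma \ref{l:cent}(2), we contradict Lemma \ref{l:cube}. Thus there is no fundamental class for $q\equiv 4,7\bmod 9$. For $q\equiv1\bmod9$ there is one, by Theorem \ref{t:exist} below.

It remains to treat $q\equiv2\bmod3$. By \cite[Theorem C]{GL}, the units $q\in\ZZ_3^\times$ of the $3$-adic integers for which $B^{h\psi^q}$ has a fundamental class form a closed subgroup. It contains $-1$, because $-1\in W$ and so $\psi^{-1}\simeq\mathrm{id}$. By the above it contains $19$ and does not contain $4$. The closed subgroup generated by $-1$ and $19$ consists of the units congruent to $\pm1$ mod $9$. It has index $3$, so it is the subgroup in question.
\end{proof}

\section{An undetected class in the cohomology of $BE_8$}\label{s:adams}

We keep the notation of Section \ref{ss:cent}. We construct a class in $H^{13}(BK)$ that vanishes on all elementary abelian subgroups, and then pass to $E_8$. It is convenient to begin with the quotient
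\[
K_\ad=K/\langle z\rangle=T_\ad\rtimes A\subset\PU(9),
\]
which we split by permutation matrices. Here $H^2(BT_\ad)=(R/k\eta)^*=I$. The pullback $I\to H^2(BT)=V^*$ is dual to the composite of $r$ with $J\subset R/k\eta$. By Lemma \ref{l:cent}(2), it is therefore the projection $I\to J$ followed by a split injection $J\to V^*$.

\subsection{The Vandermonde class}

We use homogeneous cochains on $A$. Let $w(i,j)=x_ix_j^2-x_i^2x_j\in S^3R$. Its coboundary is
\[
\delta w(i,j,l)=(x_j-x_i)(x_l-x_i)(x_l-x_j).
\]
This takes values in $S^3I$, and so defines a class $\gamma\in H^2(A;S^3I)$.

Note that $S^2I$ is projective. Indeed $S^2R$ is free, and $x_ix_j\mapsto x_i+x_j$ is a surjection $S^2R\to R$ with kernel $S^2I$.

By Tate duality, we may fix $\zeta\in\tH^{-3}(A;k)$ with $\zeta a_1a_2\ne0$.

\begin{lemma}\label{l:vand}
The image of $\zeta\gamma^2$ in $\tH^1(A;S^6J)$ is not zero. Hence neither is its image in $\tH^1(A;S^6V^*)$.
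\end{lemma}

\begin{proof}
For $a\in H^1(A;k)=\Hom(A,k)$, define
\[
\lambda_a:S^3R\to k,\qquad \lambda_a(x_ix_jx_l)=a(i)+a(j)+a(l).
\]
This functional is $A$-invariant, since $3=0$ in $k$. It vanishes on $S^3I$, because its value on a product of three linear forms is a sum of terms that each contain the degrees of two of them. Also
\[
\lambda_a(w(i,j))=a(j)-a(i),
\]
which is the homogeneous cocycle representing $a$.

A cubic monomial has non-trivial stabilizer in $A$ only if its indices form an affine line. The indices then sum to zero, so $\lambda_a$ vanishes on it. Thus $\lambda_a$ factors through the free summand of $S^3R$ spanned by the other monomials. It therefore lifts along $\deg$ to an $A$-map $S^3R\to R$. This lift restricts to a map $u_a:S^3I\to I$, and it carries $w$ to a cochain lifting $a$. By the definition of the connecting homomorphism,
\[
u_a(\gamma)=\pm a\,\xi\quad\text{in }H^2(A;I).
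\]
The kernel $\eta\,S^2I$ of $S^3I\to S^3J$ is projective, and hence a direct summand. So we may change $u_a$ to be zero on it, without changing $u_a(\gamma)$. Then $u_a$ is defined on $S^3J$.

Let $\Delta$ be the coproduct of the symmetric algebra, and $\Delta_{3,3}:S^6\to S^3\otimes S^3$ its middle component. The components of $\Delta\gamma$ with coefficients in $S^2I\otimes I$ and $I\otimes S^2I$ vanish, since these modules are projective. Hence $\Delta\gamma=\gamma\otimes1+1\otimes\gamma$, and $\Delta_{3,3}(\gamma^2)=2\,\gamma\otimes\gamma$. The map
\[
(u_{a_1}\otimes u_{a_2})\circ\Delta_{3,3}:S^6J\to I\otimes I
\]
therefore sends $\zeta\gamma^2$ to $\pm2\,\zeta a_1a_2\,(\xi\otimes\xi)$. This is not zero, because multiplication by $\xi\otimes\xi$ is the dimension-shifting isomorphism $\tH^{-1}(A;k)\to\tH^1(A;I\otimes I)$.
\end{proof}

\begin{lemma}\label{l:cycle}
The class $\gamma$ is a permanent cycle in the Serre spectral sequence
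\[
E_2^{s,2j}=H^s(A;S^jI)\ \Longrightarrow\ H^{s+2j}(BK_\ad).
\]
\end{lemma}

\begin{proof}
A differential on $\gamma$ would land in one of the rows $j=2,1,0$. The row $j=2$ vanishes for $s>0$. The row $j=0$ receives no differentials, because $K_\ad\to A$ is split. For $s>0$, the row $j=1$ consists of the classes $g\xi$ with $g\in H^{s-1}(A;k)$. We show that $g\xi$ is not a boundary if $g\neq0$.

Let $\tau\in H^3(BK_\ad)$ be the mod $3$ Dixmier--Douady class of the lifting gerbe for $\U(9)\to\PU(9)$. It vanishes on $T_\ad$ and on $A$, since these lift to $\U(9)$. Over $A\times A^\vee$, the extension is induced from the Heisenberg extension by $\ZZ/3$. So $\tau$ restricts there to
\[
\pm\beta(a_1s_1+a_2s_2)=\pm\sum_i\,(b_is_i-a_i\,\beta s_i),
\]
where $s_1,s_2$ is the dual basis of $H^1(A^\vee;k)$. If $g\neq0$, the coefficient of $s_1$ in the restriction of $g\tau$ is $\pm gb_1\ne0$. Thus $g\tau\neq0$. As $g\tau$ vanishes on $A$, it is not inflated from $A$. It is therefore detected in the row $j=1$ of $E_\infty$, where it is represented by a scalar multiple of $g\xi$.
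\end{proof}

\subsection{The class}

\begin{proposition}\label{p:x}
There is a non-zero class $x\in H^{13}(BK)$ that restricts to zero on every elementary abelian $3$-subgroup of $K$.
\end{proposition}

\begin{proof}
Let $D\in D(kA)$ be the truncation of $C^*(BT)$ to cohomological degrees at most $12$. For every subgroup $A'\subset A$, we have $H^n(A';D)=\tH^n(A';D)$ when $n\geq13$. Since $H^{13}(BT)=0$, we also have $H^{13}(A';D)=H^{13}(B(T\rtimes A'))$.

By Lemma \ref{l:cycle}, the image of $\gamma^2$ in $H^4(A;S^6V^*)$ is a permanent cycle for $BK$. So it lifts to a class $y\in H^{16}(A;D)$. Define
\[
x=\zeta y\in\tH^{13}(A;D)=H^{13}(BK).
\]
The projection of $D$ to its top cohomology sends $x$ to $\zeta\gamma^2\in\tH^1(A;S^6V^*)$. Hence $x\neq0$ by Lemma \ref{l:vand}.

Let $A'\subset A$ have order $3$. Restriction $H^2(A;k)\to H^2(A';k)$ is onto, so the transfer $H^2(A';k)\to H^2(A;k)$ is zero. Dually, $\zeta|_{A'}=0$. This has two consequences. First, $x$ restricts to zero on $T\rtimes A'$. Second, $b_1^2\zeta\in H^1(A;k)$ vanishes on every such $A'$, so it is zero, and hence $b_1^2x=0$.

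Now let $E'\subset K$ be elementary abelian. If $E'$ does not map onto $A$, it lies in some $T\rtimes A'$, and $x|_{E'}=0$. If it does, then $b_1^2$ restricts to a class that is not a zero divisor in $H^*(BE')$, and again $x|_{E'}=0$.
\end{proof}

\begin{theorem}\label{t:adams}
There is a non-zero class in $H^*(BE_8;\FF_3)$ whose restriction to every elementary abelian $3$-subgroup of $E_8$ is zero.
\end{theorem}

\begin{proof}
Let $E'$ run over representatives of the finitely many conjugacy classes of elementary abelian $3$-subgroups. Suppose that $H^*(BE_8)\to\prod_{E'}H^*(BE')$ is injective. It remains injective after applying $T_E$. By \eqref{eq:lannes} and Lemma \ref{l:cent}(1), the factor of $T_EH^*(BE_8)$ that belongs to the inclusion $E\subset E_8$ is $H^*(BK)$. This factor then injects into a product of rings $H^*(BE')$, indexed by the homomorphisms $E\to E'$ that are conjugate in $E_8$ to the inclusion. By naturality, each component is the restriction to a conjugate of $E'$ that contains $E$, and hence lies in $K$. This contradicts Proposition \ref{p:x}.
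\end{proof}

\begin{remark}
The same proof applies to $\SU(9)/\ZZ_3$. With $A^\vee$ and $K_\ad$ in place of $E$ and $K$, it applies to $\PU(9)$, and recovers the case $\ell=3$ of Fan's theorem \cite{Fan}.
\end{remark}

\section{Equivariant fundamental classes on compact connected Lie groups}\label{s:construct}

We return to an arbitrary odd prime $\ell$ and an arbitrary $G$. By Lemma \ref{l:reduce}, a homology section of the $N$-space $T_q\subset G_q$ gives a fundamental class. We attach to $\Lambda$ a power of $\ell$ that controls such sections, and then bound it.

\subsection{An invariant of lattices}

Let $L$ be a lattice with an action of $P$, and let $T_L=L\otimes\RR/\ZZ$. In the simplicial group algebra $k[\operatorname{Sing}T_L]$, the elements of augmentation $1$ form a simplicial commutative monoid $M(L)$ under multiplication. It is connected, and $\pi_jM(L)=H_j(T_L)$ for $j\geq1$. A connected simplicial commutative monoid maps by a weak equivalence to its group completion \cite{Qui2}. We may therefore regard $M(L)$ as an object of $D(\ZZ P)$, functorially in $L$. The inclusion of $\operatorname{Sing}T_L$ is a natural morphism
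\[
f_L:L[1]\to M(L).
\]
Let $o(L)$ be the order of $f_L$ in the group $\Hom_{D(\ZZ P)}(L[1],M(L))$. It is a power of $\ell$, since $M(L)$ has finitely many non-zero homotopy groups and each is killed by $\ell$.

\begin{lemma}\label{l:order}
If $o(\Lambda)$ divides $q-1$, then the $N$-space $T_q$ has a homology section.
\end{lemma}

\begin{proof}
The Borel construction of $T_q$ is a principal bundle for the bundle of groups over $BN$ with fibre $T$. Such bundles are classified by $H^1(BN;\Lambda[1])$. By \eqref{eq:Tq}, its class is $(q-1)\kappa$, where $\kappa$ is the class of the action $tp\cdot x=t\,p(x)$. The chains of augmentation $1$ on the fibres form the associated principal $M(\Lambda)$-bundle. Its class is $(q-1)f_\Lambda(\kappa)=0$, so it has a section. A section of this bundle is a homology section of $T_q$.
\end{proof}

A \emph{permutation lattice} is a lattice with a basis that is permuted by $P$.

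\begin{lemma}\label{l:perm}
Let $g$ be an endomorphism of the $P$-lattice $L$.
\begin{enumerate}
\item If $g$ factors through a permutation lattice, then $\ell\,f_L\circ g=0$.
\item If $g$ factors through $L_0/L_1$, where $L_1\subset L_0$ are permutation lattices, then $\ell^2f_L\circ g=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a subgroup $P'\subset P$ and $i\geq1$, the group $\Hom(\ZZ[P/P'][i],M(L))$ is the $i$-th homotopy group of the homotopy fixed point space $M(L)^{hP'}$. It depends only on $M(L)$ as a pointed $P$-space. Subtracting $1$ identifies that space with the simplicial $k$-vector space of reduced chains. So the group is killed by $\ell$, which proves (1). Statement (2) follows from the exact sequence
\[
\Hom(L_1[2],M(L))\to\Hom((L_0/L_1)[1],M(L))\to\Hom(L_0[1],M(L)).\qedhere
\]
\end{proof}

\subsection{The integral lattice}

\begin{theorem}\label{t:exist}
Let $\ell$ be odd, let $G$ be compact and connected, and let $e$ be the $\ell$-part of the exponent of $\pi_0Z(G)$. Put $m=\ell^2$, except that $m=27$ if $\ell=3$ and $G$ has a simple factor of type $E_6$. If $q\equiv1\bmod me$, then $G(\FF_q)$ has a fundamental class at $\ell$, and $H^*(G(\FF_q))\cong H^*_G(G)$ as graded $H^*(BG)$-modules.
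\end{theorem}

\begin{proof}
By Lemmas \ref{l:reduce} and \ref{l:order}, it suffices to show that $o(\Lambda)$ divides $me$.

\emph{Reduction to connected centre.} Write $Z(G)$ as the product of a torus and a finite group $F$. Then $G/F$ has connected centre, and its integral lattice $\Lambda'$ contains $\Lambda$ with quotient $F$. Multiplication on $\Lambda$ by the exponent of $F$ factors through $\Lambda'$. By the naturality of $f$, the order $o(\Lambda)$ divides $e\cdot o(\Lambda')$. So we may assume that $Z(G)$ is connected. This means that $\Lambda$ maps onto the coweight lattice $\Lambda_\ad$. The group $W$ acts trivially on the kernel.

\emph{Factors of type $A$.} Suppose that all simple factors have type $A$. Then $\Lambda_\ad=L_0/L_1$, where $L_0=\bigoplus_i\ZZ^{n_i}$ is a permutation lattice and $L_1$ has trivial action. The fibre product $\Lambda\times_{\Lambda_\ad}L_0$ is an extension of $L_0$ by a lattice with trivial action. It splits, since $H^1(P';\ZZ)=0$ for every subgroup $P'\subset P$. So it is a permutation lattice, and $\Lambda$ is its quotient by $L_1$. Thus $\Lambda$ has the form required in Lemma \ref{l:perm}(2).

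\emph{The other factors.} Consider a simple factor not of type $A$, and let $\pi_i$ be the $W$-equivariant projection of $\Lambda\otimes\QQ$ onto the span of its coroots. Let $O$ be a $W$-orbit in its root lattice, with an equivariant map $\alpha\mapsto\alpha'$ from $O$ to its coroot lattice. The endomorphism
\[
x\longmapsto\sum_{\alpha\in O}\alpha(x)\,\alpha'
\]
of $\Lambda$ factors through the permutation lattice $\ZZ[O]$. By Schur's lemma it equals $c\,\pi_i$ for a scalar $c$, which is found by taking traces.

For $B_n$ take the short roots, for $C_n$ the long roots, and for $G_2,F_4,E_6,E_8$ any orbit of roots, always with $\alpha'=\alpha^\vee$. For $D_n$ and $E_7$, identify roots with coroots and put $\alpha'=\alpha$. Take $O$ to be twice the weights of the representation of dimension $2n$ or $56$, respectively. The scalars are as follows.
\[
\begin{array}{c|cccccccc}
&B_n&C_n&D_n&G_2&F_4&E_6&E_7&E_8\\ \hline
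c&4&4&8&6&12&24&48&60
\end{array}
\]
All of them divide $240$. Let $\pi$ be the sum of the $\pi_i$ over the factors not of type $A$. Then $240\pi$ factors through a permutation lattice, and Lemma \ref{l:perm}(1) gives
\[
\ell\,f_\Lambda\circ(240\,\pi)=0 .
\]

\emph{Conclusion.} Put $n_0=12$ if there is a factor of type $E_6$, and $n_0=4$ otherwise. Then $n_0\pi$ maps $\Lambda$ into the coroot lattice. So $n_0(1-\pi)$ is an endomorphism of $\Lambda$, and it factors through $(1-\pi)\Lambda$. This is the integral lattice of the quotient of $G$ by its factors not of type $A$, and it maps onto the coweight lattice of that quotient. By the type $A$ case and Lemma \ref{l:perm}(2),
\[
\ell^2f_\Lambda\circ\bigl(n_0(1-\pi)\bigr)=0 .
\]
Let $n$ be the least common multiple of $240\ell$ and $n_0\ell^2$. Then
\[
nf_\Lambda=f_\Lambda\circ n\pi+f_\Lambda\circ n(1-\pi)=0,
\]
and the $\ell$-part of $n$ is $m$.
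\end{proof}

\subsection{Sharpness}

For $\ell=3$, Theorem \ref{t:E8} shows that $\ell^2$ cannot be replaced by $\ell$ in Theorem \ref{t:exist}. The following example does the same for every odd prime.

\begin{proposition}\label{p:sharp}
Let $G$ be the image of $\U(\ell)^3$ in $\U(\ell^3)$ under the tensor product; its centre is $\U(1)$. Let $q\equiv1\bmod\ell$. Then $G(\FF_q)$ has a fundamental class at $\ell$ if and only if $q\equiv1\bmod\ell^2$.
\end{proposition}

\begin{proof}
One direction is Theorem \ref{t:exist}. For the other, take in each factor the cyclic shift matrix and the diagonal matrix of successive $\ell$-th roots of unity. These generate an extraspecial subgroup $\Gamma\subset N$ of exponent $\ell$, which is fixed by $\varphi$. Modulo scalars, $\Gamma$ is the symplectic space $k^2\oplus k^2\oplus k^2$.

Choose $g\in\operatorname{GL}_2(k)$ with determinant $-2$. The plane $\overline E=\{(v,v,gv)\}$ is isotropic, so it lifts to an elementary abelian subgroup $E\subset\Gamma$. It projects onto each $k^2$, and $k^2$ is its own centralizer in $\PU(\ell)$. Hence the centralizer $K$ of $E$ in $G$ is generated by $\U(1)$ and the preimage of $\overline E^\perp$ in $\Gamma$. The form is not zero on the four-dimensional space $\overline E^\perp$. So the scalars of order $\ell$ are commutators in $K$, and every character of $K$ has degree divisible by $\ell$ on $\U(1)$.

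The fixed set of $E$ in $G_q$ is $K$. Its components are circles $\U(1)v$. On such a circle, $K$ acts through the character $\chi(n)=\varphi(n)vn^{-1}v^{-1}$, which has degree $q-1$ on $\U(1)$. If a fundamental class exists, then by Lemma \ref{l:reduce} and Proposition \ref{p:local} one of these characters has $c_1(\chi)\equiv0\bmod\ell$. Since $H^2(BK;\ZZ)=\Hom(K,\U(1))$, this $\chi$ is the $\ell$-th power of a character. Hence $\ell^2$ divides $q-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} D. J. Benson and J. F. Carlson, \emph{Products in negative cohomology}, J. Pure Appl. Algebra 82 (1992).

\bibitem{BdS} A. Borel and J. de Siebenthal, \emph{Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos}, Comment. Math. Helv. 23 (1949).

\bibitem{BH} C. Broto and H.-W. Henn, \emph{Some remarks on central elementary abelian $p$-subgroups and cohomology of classifying spaces}, Quart. J. Math. Oxford 44 (1993).

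\bibitem{Bro} K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{Duf} J. Duflot, \emph{Depth and equivariant cohomology}, Comment. Math. Helv. 56 (1981).

\bibitem{Fan} F. Fan, \emph{A counterexample to a conjecture of Adams}, arXiv preprint, 2025.

\bibitem{Fri} E. M. Friedlander, \emph{\'Etale homotopy of simplicial schemes}, Annals of Mathematics Studies 104, Princeton University Press, 1982.

\bibitem{FM} E. M. Friedlander and G. Mislin, \emph{Cohomology of classifying spaces of complex Lie groups and related discrete groups}, Comment. Math. Helv. 59 (1984).

\bibitem{GL} J. Grodal and A. Lahtinen, \emph{String topology of finite groups of Lie type}, arXiv:2003.07852.

\bibitem{HLS} H.-W. Henn, J. Lannes and L. Schwartz, \emph{Localizations of unstable $A$-modules and equivariant mod $p$ cohomology}, Math. Ann. 301 (1995).

\bibitem{Kam} M. Kameko, \emph{Finite Chevalley groups and loop groups}, arXiv:0810.1678.

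\bibitem{KM} M. Kameko and M. Mimura, \emph{On the Rothenberg--Steenrod spectral sequence for the mod $3$ cohomology of the classifying space of the exceptional Lie group $E_8$}, Geom. Topol. Monogr. 10 (2007).

\bibitem{Kre} D. Krepski, \emph{Basic equivariant gerbes on non-simply connected compact simple Lie groups}, J. Geom. Phys. 133 (2018).

\bibitem{Lan} J. Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. IH\'ES 75 (1992).

\bibitem{Mei} E. Meinrenken, \emph{The basic gerbe over a compact simple Lie group}, Enseign. Math. 49 (2003).

\bibitem{Pet} A. Petrov, \emph{Non-decomposability of the de Rham complex and non-semisimplicity of the Sen operator}, arXiv:2302.11389.

\bibitem{Qui} D. Quillen, \emph{The spectrum of an equivariant cohomology ring I, II}, Ann. of Math. 94 (1971).

\bibitem{Qui2} D. Quillen, \emph{On the group completion of a simplicial monoid}, Appendix Q in E. M. Friedlander and B. Mazur, \emph{Filtrations on the homology of algebraic varieties}, Mem. Amer. Math. Soc. 110 (1994).

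\bibitem{Tez} M. Tezuka, \emph{On the cohomology of finite Chevalley groups and free loop spaces of classifying spaces}, RIMS K\^oky\^uroku 1057 (1998).

\bibitem{Tit} J. Tits, \emph{Normalisateurs de tores I. Groupes de Coxeter \'etendus}, J. Algebra 4 (1966).

\bibitem{VV} A. Vavpeti\v{c} and A. Viruel, \emph{On the mod $p$ cohomology of $BPU(p)$}, Trans. Amer. Math. Soc. 357 (2005).

\end{thebibliography}

\end{document}
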